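\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\umin}{\underline{u}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Screening for Choice Sets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gan and Li (2026) study a principal who screens an agent with nested, privately known choice sets. They show that the optimal promise to the agent either follows the complete-information curve or stays flat, with no more flat stretches than the curve has decreasing intervals. I prove this theorem from the primitives. One explicit number for each decreasing interval turns any incentive-compatible promise into a truncation of the curve that the principal weakly prefers at every type. A single inequality verifies this, and both the existence of an optimum and the count of flat stretches follow. The curve may jump and the type distribution is arbitrary.
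\end{abstract}

{\small\textbf{JEL---} C61, D82, D86}

\section{Introduction}

In many agency relationships the principal can judge any proposal she is shown but cannot tell what has been kept from her. A regulator can assess the test that a firm submits, and a board can assess the plan that its manager presents, yet neither sees the alternatives. \citet{GanLi} model this as screening for choice sets. When the sets are nested, the principal's problem is to choose a weakly increasing promised utility $U$ for the agent. If she knew his type she would follow the complete-information curve $u_c$, which need not be increasing. Their main theorem says that an optimal $U$ alternates between following $u_c$ and staying flat, and that it needs at most $K$ flat stretches if $u_c$ has $K$ decreasing intervals.

Their proof has four stages. It confines $U$ to a monotone envelope of $u_c$ and then obtains an optimum from Helly's selection theorem. Next it cuts the type space according to the sign of $U-u_c$ and modifies the optimum on each piece. Finally it counts the flat stretches by two perturbation arguments.

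This paper replaces the four stages with one construction. Given any weakly increasing $U$, attach to the $k$th decreasing interval the supremum of $\min\{U,u_c\}$ up to the end of that interval, and truncate $u_c$ at the resulting $K$ levels. The truncation is weakly increasing, and one inequality shows that it lies between $U$ and $u_c$. It is therefore feasible and weakly better for the principal. An optimum exists because only $K$ numbers remain to be chosen, and it needs at most $K$ flat stretches because there are only $K$ levels.

The proof uses no result of \citet{GanLi} and no ironing theorem. It gives their conclusion with their value of $K$. Their count presupposes that $u_c$ is weakly increasing between the counted intervals. I make this explicit, and Section~\ref{sec:scope} shows that the statement can fail without it.

\subsection{Literature}

The theorem, the model and the reduction to promised utilities are due to \citet{GanLi}. So is the observation that, in this model, moving a promise toward $u_c$ helps the principal type by type. Lemmas~\ref{lem:mix} and~\ref{lem:reduce} are versions of their preliminary results, proved again for completeness.

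The closest work in method is \citet{Tokarski}. He studies standard screening with quasi-concave virtual values and a piecewise monotone relaxed solution. He shows that an optimal allocation, if one exists, can be found by truncating the relaxed solution. The idea of improving on an arbitrary monotone schedule by a truncation, and the resulting reduction to finitely many levels, are his. What I add is the closed form \eqref{eq:levels} for the improving levels and its verification by one inequality, together with the deduction of Gan and Li's theorem.

A second strand irons the objective, starting with \citet{Myerson} and continuing with \citet{Toikka} and \citet{Augias}. It finds the optimal levels for a given distribution, at the cost of a convexification that is not needed here.

Finally, inserting a monotone function between two bounds by a running supremum is an old device; see \citet{Ubhaya} and \citet{FNP}. Formula \eqref{eq:levels} adapts it to the case where the inserted function must be constant on prescribed intervals.

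\section{Model}

\paragraph{Primitives}
Let $\mathcal T$ be the set of all technologies and $T_0\subseteq\mathcal T$ the default set. Access to a set $S$ with $T_0\subseteq S\subseteq\mathcal T$ lets the principal choose a pair $(u,v)\in C(S)\subseteq\R^2$, where $u$ is the agent's payoff and $v$ is hers. Each $C(S)$ is nonempty, compact and convex, and $C(S')\subseteq C(S)$ whenever $S'\subseteq S$. All payoffs thus lie in the bounded set $C(\mathcal T)$.

The agent's type is the set $T\supseteq T_0$ of technologies available to him. The possible types are nested. They are labeled by a Borel set $\Theta\subseteq[0,1]$, so that $T\le T'$ if and only if $T\subseteq T'$. Gan and Li take $\Theta=[0,1]$; in general, intervals are understood relative to $\Theta$. The prior $F$ is any probability distribution on $\Theta$.

\paragraph{Reports and Mechanisms}
Type $T$ may report any $S$ with $T_0\subseteq S\subseteq T$, whether or not $S$ is a possible type. A mechanism assigns to each report a pair $a(S)=(a_1(S),a_2(S))\in C(S)$, with $a_2$ measurable on $\Theta$. It is incentive compatible if $a_1(S')\le a_1(S)$ whenever $S'\subseteq S$. The principal maximizes $\int a_2\,dF$ over incentive-compatible mechanisms.

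\section{Analysis}

Throughout, ``between'' includes the endpoints. The one substantive step, Lemma~\ref{lem:truncate}, is proved in the text. The remaining proofs are in Appendix~\ref{apx:proofs}.

\subsection{Complete Information Benchmark}

By reporting $T_0$ the agent secures at least $\umin=\min\{u:(u,v)\in C(T_0)\}$. The relevant promises after a report $S$ therefore form the interval
\[
A(S)=\big[\,\umin,\ \max\{u:(u,v)\in C(S)\}\,\big].
\]
Each of them can be delivered, since $C(S)$ is convex and contains $C(T_0)$. The principal's best payoff from a promise $u\in A(S)$ is
\[
V(S,u)=\max\{v:(u,v)\in C(S)\}.
\]
Because $C(S)$ is convex and compact, $V(S,\cdot)$ is concave and upper semicontinuous on the interval $A(S)$, and hence continuous there.

Let $a^p(T)$ maximize $v$ over $C(T)$. Gan and Li assume that this maximizer is unique; here any selection will do. The \emph{complete-information curve} is
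\[
u_c(T)=\max\{\umin,\,a^p_1(T)\}.
\]
The principal can move a promise toward this curve by mixing in her favorite outcome, and doing so never hurts her.

\begin{lemma}\label{lem:mix}
If $u\in A(T)$ and $w$ lies between $u$ and $u_c(T)$, then $w\in A(T)$ and $V(T,w)\ge V(T,u)$. The inequality is strict if $w\ne u$ and $a^p(T)$ is the unique maximizer.
\end{lemma}

\subsection{Optimal Mechanism}

\paragraph{Promised Utility Function}
Call $U:\Theta\to\R$ \emph{admissible} if it is weakly increasing and $U(T)\in A(T)$ for every $T$.

\begin{lemma}\label{lem:reduce}
If $a$ is incentive compatible, then $U=a_1|_\Theta$ is admissible and $a_2(T)\le V(T,U(T))$ on $\Theta$. Conversely, for every admissible $U$ there is an incentive-compatible mechanism with $a(T)=(U(T),V(T,U(T)))$ on $\Theta$.
\end{lemma}

The design problem is therefore
\begin{equation}\label{eq:opt}
\max_{U\text{ admissible}}\ \int V(T,U(T))\,dF(T).\tag{OPT}
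\end{equation}

\paragraph{Optimal Promised Utility Functions}
Say that $u_c$ has \emph{$K$ decreasing intervals} if $\Theta$ splits into consecutive intervals
\begin{equation}\label{eq:split}
G_0<D_1<G_1<\dots<D_K<G_K
\end{equation}
with $u_c$ weakly decreasing on each $D_k$ and weakly increasing on each $G_k$. The intervals need not be closed, and a $G_k$ may be empty. Each $D_k$ is nonempty but may be a single point, which accommodates a downward jump. Gan and Li's count is the case in which the $D_k$ are the maximal intervals of strict decrease (see Section~\ref{sec:scope}).

For real levels $\ell_1\le\dots\le\ell_K$, set $\ell_0=-\infty$ and $\ell_{K+1}=+\infty$, and define the \emph{truncation}
\begin{equation}\label{eq:trunc}
U_\ell(T)=
\begin{cases}
\ell_k, & T\in D_k,\\[2pt]
\min\{\max\{u_c(T),\ell_k\},\,\ell_{k+1}\}, & T\in G_k.
\end{cases}
\end{equation}
On $G_k$ this function is weakly increasing with values in $[\ell_k,\ell_{k+1}]$. Every truncation is thus weakly increasing on $\Theta$.

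\begin{lemma}\label{lem:truncate}
For every weakly increasing $U$, some truncation $U_\ell$ lies between $U$ and $u_c$ at every type.
\end{lemma}

\begin{proof}
Put $m=\min\{U,u_c\}$, $M=\max\{U,u_c\}$ and
\begin{equation}\label{eq:levels}
\ell_k=\sup\{m(s): s\text{ lies in or to the left of }D_k\}.
\end{equation}
These levels are finite and weakly increasing in $k$. Let $s$ lie in or to the left of $D_k$, and $t$ in or to the right of $D_k$. If $s\le t$, then $U(s)\le U(t)$. If $s>t$, then both lie in $D_k$, so $u_c(s)\le u_c(t)$. Either way $m(s)\le M(t)$, and therefore
\begin{equation}\label{eq:key}
m(s)\le\ell_k\le M(t).
\end{equation}
On $D_k$, taking $s=t$ gives $m\le U_\ell\le M$. On $G_k$, \eqref{eq:key} gives $\ell_k\le M$ and $m\le\ell_{k+1}$, so
\[
m\le\min\{u_c,\ell_{k+1}\}\le U_\ell\le\max\{u_c,\ell_k\}\le M.\qedhere
\]
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.95cm,y=0.9cm]
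\fill[black!10] (0,0)--(3,3)--(6,1)--(10,4)--(10,3.1)--(0,1.1)--cycle;
\draw[->] (0,0)--(10.6,0) node[right] {$T$};
\draw[->] (0,0)--(0,4.3);
\draw[dotted] (3,0)--(3,3) (6,0)--(6,1) (0,2)--(2,2);
\draw[blue,thick] (0,0)--(3,3)--(6,1)--(10,4);
\draw[dashed,thick] (0,1.1)--(10,3.1) node[right] {$U$};
\draw[purple,line width=1.8pt] (0,0)--(2,2)--(7.333,2)--(10,4) node[right] {$U_\ell$};
\node[blue,above] at (3,3) {$u_c$};
\node[left] at (0,2) {$\ell_1$};
\node[below] at (1.5,0) {$G_0$};
\node[below] at (4.5,0) {$D_1$};
\node[below] at (8,0) {$G_1$};
\end{tikzpicture}
\caption{Lemma~\ref{lem:truncate} with $K=1$. The truncation stays in the shaded band between $U$ and $u_c$.}
\end{figure}

\begin{theorem}[Optimal Mechanisms; Gan and Li]\label{thm:main}
Suppose that $u_c$ has $K$ decreasing intervals. Then \eqref{eq:opt} has a solution $U^*$, and $\Theta$ has a partition into intervals $\{I_j\}_{j\in J_1\cup J_2}$ with $|J_1|-1\le|J_2|\le K$, such that
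\begin{enumerate}
\item $U^*=u_c$ on $I_j$ for each $j\in J_1$;
\item $U^*$ is constant on $I_j$ for each $j\in J_2$.
\end{enumerate}
If $a^p(T)$ is unique for every $T$, then every solution agrees $F$-almost everywhere with a solution of this form.
\end{theorem}

By Lemmas~\ref{lem:mix} and~\ref{lem:truncate}, the principal loses nothing by using a truncation. She then faces a continuous maximization over a compact subset of $\R^K$. A truncation departs from $u_c$ only where it equals one of its $K$ levels, and a monotone function takes each of its values on an interval. This gives the partition and the bound.

\paragraph{Relation to earlier proofs.}
Gan and Li's envelope serves to secure feasibility, which here is automatic because the new promise lies between two feasible ones. Their partition by the sign of $U-u_c$ is never formed, so it does not matter that two increasing functions can cross infinitely often. Their perturbation arguments are not needed, because the bound is built into \eqref{eq:trunc}.

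One can also reach a truncation by improving $U$ one monotone piece at a time, which, as I recall it, is the route of \citet{Tokarski}. On a falling piece one flattens $U$, at a level that depends on whether $U$ lies above, below or across the curve. A second argument handles the rising pieces, and the modified pieces must then be fitted together. Formula \eqref{eq:levels} needs neither these three cases nor a crossing point. Its levels are ordered from the start, and inequality \eqref{eq:key} covers falling pieces, rising pieces and jumps alike.

\section{Scope of the Theorem}\label{sec:scope}

\paragraph{The Count of Decreasing Intervals}
Gan and Li let $D_1,\dots,D_K$ be the maximal subintervals of $[0,1]$ on which $u_c$ is strictly decreasing, where a single point counts if the curve jumps down there. These intervals are disjoint: if two of them met, $u_c$ would be strictly decreasing on their union. The first observation in Step~2 of their proof takes the following for granted:
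\begin{equation}\label{eq:R}
u_c\text{ is weakly increasing on every interval that meets no }D_k.\tag{R}
\end{equation}
Under \eqref{eq:R}, the intervals left over serve as $G_0,\dots,G_K$ in \eqref{eq:split}, and Theorem~\ref{thm:main} gives their Theorem~1 with their $K$. The condition cannot be dropped from their statement.

\begin{example}
Let $\mathcal T=[0,1]$ and $T_0=\{0\}$, and let type $T$ be the set $[0,T]$. With $\phi$ the Cantor function, put
\[
C(S)=\big\{(u,v): 0\le u\le1,\ -1\le v\le\min\{1-u,\ u-1+2\phi(\sup S)\}\big\}.
\]
These sets are compact, convex and increasing in $S$. The principal's favorite outcome is unique, $\umin=0$, and $u_c=1-\phi$. This curve is continuous and is strictly decreasing on no nondegenerate interval, so Gan and Li's count is zero. The conclusion with $K=0$ would force $U^*=1-\phi$, which is not incentive compatible.
\end{example}

Theorem~\ref{thm:main} still covers this example, because \eqref{eq:split} asks only for weak decrease. Taking $K=1$ and $D_1=[0,1]$ shows that a constant promise is optimal.

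\paragraph{Infinitely Many Decreasing Intervals}
Gan and Li work with finite $K$. If one allows $K=\infty$, the bound is vacuous and the partition into single points will do, so the only claim left is that \eqref{eq:opt} has a solution. For this case alone one needs Helly's theorem, as in their paper: a uniformly bounded sequence of weakly increasing functions has a pointwise convergent subsequence. Applied to a maximizing sequence it gives an admissible limit, which is optimal by bounded convergence.

\section{Conclusion}

The structure of optimal screening for choice sets comes from one comparison. The promise is weakly increasing everywhere, while on a decreasing interval the complete-information curve runs the other way, so a single level fits between them. Convexity is used only to make intermediate promises feasible and desirable and to make $V(T,\cdot)$ continuous. The prior enters only in the final choice of the $K$ levels.

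\appendix
\section{Missing Proofs}\label{apx:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Both $u$ and $u_c(T)$ lie in the interval $A(T)$, so $w$ does too. Since $u\ge\umin$, the number $u_c(T)=\max\{\umin,a_1^p(T)\}$ lies between $u$ and $a_1^p(T)$. Hence $w=(1-\lambda)u+\lambda a_1^p(T)$ for some $\lambda\in[0,1]$, and convexity of $C(T)$ gives
\[
V(T,w)\ge(1-\lambda)V(T,u)+\lambda a_2^p(T)\ge V(T,u).
\]
If $w\ne u$, then $\lambda>0$ and $u\ne a_1^p(T)$, so uniqueness of $a^p(T)$ makes the last inequality strict.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Incentive compatibility makes $a_1$ weakly increasing, with $a_1(T)\ge a_1(T_0)\ge\umin$. Together with $a(T)\in C(T)$, this proves the first claim.

Conversely, extend an admissible $U$ to all reports by
\[
a_1(S)=\sup\big(\{\umin\}\cup\{U(T):T\in\Theta,\ T\subseteq S\}\big).
\]
Every number in this set lies in the closed interval $A(S)$, so $a_1(S)$ does too. The function $a_1$ is monotone in inclusion and equals $U$ on $\Theta$. Set $a_2(S)=V(S,a_1(S))$.

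For measurability, note that $U$ is the pointwise limit of the admissible step functions $U^n=\umin+\lfloor n(U-\umin)\rfloor/n$. On each of the finitely many steps, $V(T,U^n(T))$ is weakly increasing in $T$ because the choice sets are nested. These functions are thus Borel, and so is their limit $V(T,U(T))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: Some truncation is optimal.}
Let $L\subseteq\R^K$ be the set of ordered level vectors $\ell$ for which $U_\ell$ is admissible. By Lemmas~\ref{lem:truncate} and~\ref{lem:mix}, for every admissible $U$ there is $\ell\in L$ with
\begin{equation}\label{eq:improve}
V(T,U_\ell(T))\ge V(T,U(T))\qquad\text{for all }T.
\end{equation}
In particular $L$ is nonempty, since $U\equiv\umin$ is admissible. It is bounded because each $\ell_k$ is a value of $U_\ell$. It is closed because $U_\ell(T)$ is continuous in $\ell$ and $A(T)$ is closed. By bounded convergence, $\int V(T,U_\ell(T))\,dF(T)$ is continuous on $L$, so it has a maximizer $\ell^*$. By \eqref{eq:improve}, $U^*=U_{\ell^*}$ solves \eqref{eq:opt}.

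\medskip
\noindent\textbf{Step 2: The partition.}
Since $U^*$ is weakly increasing, each set $\{T:U^*(T)=\ell_k^*\}$, $1\le k\le K$, is an interval. Let $J_2$ index the distinct ones, so that $|J_2|\le K$. Removing them from $\Theta$ leaves at most $|J_2|+1$ intervals, which we index by $J_1$. On these $U^*=u_c$, because \eqref{eq:trunc} gives $U^*(T)\in\{u_c(T),\ell_1^*,\dots,\ell_K^*\}$.

\medskip
\noindent\textbf{Step 3: Other solutions.}
If $U$ is any solution, then the truncation $U_\ell$ in \eqref{eq:improve} is also a solution, and \eqref{eq:improve} holds with equality $F$-almost everywhere. When each $a^p(T)$ is unique, the strict part of Lemma~\ref{lem:mix} gives $U=U_\ell$ almost everywhere, and Step~2 applies to $U_\ell$.
\end{proof}

\end{document}
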